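\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\der}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\nen}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\theta^{\bar 1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Goldberg-Sachs theorem fails for Bach flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an Einstein spacetime, a shearfree congruence of null geodesics is tangent to a multiple principal null direction. Trautman conjectured that the Einstein equations can be replaced here by the vanishing of the Bach tensor. Gover, Hill and Nurowski disproved the Riemannian analogue by means of half conformally flat metrics, which have no Lorentzian counterpart. We disprove the Lorentzian conjecture itself. Every algebraic Weyl tensor, with any one of its principal null directions, occurs at a point of a Bach flat spacetime having a twisting shearfree congruence in that direction. In particular such spacetimes can be algebraically general. The proof reduces the Bach equations, for a class of congruences singled out by a selfduality condition, to a solvable system on a CR 3-manifold.

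\vskip5pt\centerline{\small\textbf{MSC classification}: 83C20, 83C60, 53C18}
\vskip5pt\centerline{\small\textbf{Key words}: Goldberg-Sachs theorem, Bach tensor, shearfree congruences}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $({\mathcal M},g)$ be a spacetime, that is, a 4-dimensional Lorentzian manifold. By a \emph{shearfree congruence} we mean a foliation of $\mathcal M$ by null geodesics without shear. Equivalently, it is an integrable field $\nen\subset{\rm T}^{\mathbb C}{\mathcal M}$ of selfdual totally null 2-planes, the tangent $l$ to the geodesics spanning $\nen\cap\bar\nen$. The congruence is \emph{twisting} if $l^\perp$ is nowhere integrable.

The direction $l$ of a shearfree congruence is always principal for the Weyl tensor. In Newman-Penrose notation, $\Psi_0\equiv0$. Under field equations one gets more, as in the following half of the theorem of Goldberg and Sachs \cite{gs}.

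\begin{theorem}\label{gs}
In an Einstein spacetime the direction of a shearfree congruence is a multiple principal null direction: $\Psi_0\equiv\Psi_1\equiv0$.
\end{theorem}

The Einstein assumption was weakened by Kundt and Thompson \cite{kt} and by Robinson and Schild \cite{rs}. Gover, Hill and Nurowski \cite[Section 5.2]{ghn} treated all signatures at once and identified the weakest possible assumption. For spacetimes their result is:

\begin{theorem}\label{cotton}
The direction of a shearfree congruence $\nen$ is a multiple principal null direction everywhere if and only if the restriction of the Cotton tensor to $\nen$ vanishes identically.
\end{theorem}

Unlike the Einstein equations, this condition involves $\nen$ as well as $g$. The present paper is about the natural conformally invariant field equation, on $g$ alone, that has been proposed in its place.

\section{Trautman's conjecture and our results}

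The vanishing of the Bach tensor is conformally invariant and follows from the Einstein equations. Trautman \cite{at} conjectured that it can replace them in the Goldberg-Sachs theorem; we follow the account in \cite[Sections 2 and 7.4]{ghn}. (This is not his conjecture on the embeddability of CR manifolds.)

The conjecture was made for spacetimes. Its Riemannian analogue was disproved in \cite[Section 7.4]{ghn}, by hermitian metrics which are Bach flat because one half of their Weyl tensor vanishes. In Lorentzian signature the two halves are complex conjugate, so this method gives only conformally flat metrics. Bach flat spacetimes with a twisting shearfree congruence which are not conformally Einstein were found by Nurowski and Pleba\'nski \cite{npl}, but they are of type N and agree with the conjecture. In Taghavi-Chabert's study of the Bach tensor along twisting congruences \cite{tc}, algebraic speciality is an assumption. To our knowledge the Lorentzian question has remained open.

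We show that it has a negative answer, and that the Bach equations imply no pointwise restriction at all on the Weyl tensor beyond $\Psi_0=0$.

\begin{theorem}\label{main}
Let $\psi_1,\psi_2,\psi_3,\psi_4$ be arbitrary complex numbers. Near the origin of $\bbR^4$ there exist a real analytic Lorentzian metric $g$ and a null tetrad $(l,n,m,\bar m)$ such that
\begin{itemize}
\item[(i)] $g$ is Bach flat;
\item[(ii)] $l$ is tangent to a twisting shearfree congruence;
\item[(iii)] $(\Psi_0,\Psi_1,\Psi_2,\Psi_3,\Psi_4)=(0,\psi_1,\psi_2,\psi_3,\psi_4)$ at the origin.
\end{itemize}
In particular, there are Bach flat spacetimes with a shearfree congruence which are of Petrov type {\rm I} at every point.
\end{theorem}

Thus even the weak reading of the conjecture, in which the multiple principal direction may differ from $l$, is false. There is also a compact counterexample to the conjecture in closed form.

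\begin{theorem}\label{compact}
Let $(\theta,\theta^1,\tb)$ be a left invariant coframe on $\mathbf{SU}(2)$, with $\theta$ real, $\tb=\overline{\theta^1}$, and
$$\der\theta=-2i\,\theta^1\wedge\tb,\qquad \der\theta^1=126\,i\,\theta^1\wedge\theta.$$
Then the Lorentzian metric
$$g=2\theta\,\big(\der r+\e^{6ir}\theta^1+\e^{-6ir}\tb-21\,\theta\big)-2\theta^1\tb$$
on $\mathbf{SU}(2)\times(\bbR/2\pi\mathbb Z)$ is Bach flat and of type {\rm III}. The field $\partial_r$ is tangent to a shearfree congruence and is everywhere a simple principal null direction.
\end{theorem}

By Theorem \ref{cotton}, on an open set where $\Psi_1\neq0$ none of these metrics is conformal to an Einstein metric, or even to one with vanishing Cotton tensor.

The difficulty is that the Bach equations together with the shearfree condition are overdetermined. We get around it as follows. A shearfree congruence determines a closed complex 2-form $F$, recalled in Section \ref{formalism}. If $F$ is selfdual, then eight of the nine Bach equations hold automatically (Theorem \ref{rad}). For a twisting congruence the selfduality equations can be integrated along the geodesics, and they allow $\Psi_1\neq0$ (Theorem \ref{normal}). The ninth Bach equation then becomes one real equation on the space of geodesics (Theorem \ref{last}). In Section \ref{examples} we solve the resulting system, with Cauchy data given by arbitrary analytic functions of two variables.

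All our examples are twisting. We do not decide the conjecture for the special class of twistfree congruences, and we do not study the converse implication, from algebraic speciality to the shearfree property.

\section{Newman-Penrose formalism for a shearfree congruence}\label{formalism}

We use the signature $(+,-,-,-)$, the spinor conventions of \cite{pr}, and the spin coefficients of \cite{np}; these differ in some signs from those of \cite{ghn}. The vectors $(l,n,m,\bar m)$ of the tetrad of a spin frame $(o^A,\iota^A)$, $o_A\iota^A=1$, are also written $(D,\Delta,\delta,\bar\delta)$. The Newman-Penrose formulae that we need are listed in the Appendix. Products of 1-forms in a metric are symmetrized, with a factor $\frac12$. The principal null directions correspond to the roots of
\begin{equation}\label{quartic}
\Psi_0+4\Psi_1z+6\Psi_2z^2+4\Psi_3z^3+\Psi_4z^4,
\end{equation}
with $z=0$ corresponding to $l$. The Bach tensor is real, symmetric and tracefree. Up to a constant factor it is \cite[Section 6.8]{pr}
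\begin{equation}\label{bach}
\begin{aligned}
B_{ABA'B'}&=(\nabla^C_{A'}\nabla^D_{B'}+\Phi^{CD}{}_{A'B'})\Psi_{ABCD}\\
&=(\nabla_A^{C'}\nabla_B^{D'}+\Phi_{AB}{}^{C'D'})\bar\Psi_{A'B'C'D'}.
\end{aligned}
\end{equation}

\subsection{The curvature of a congruence}
The material of this subsection is known; see Sommers \cite{so} and Benn, Charlton and Kress \cite[Section V]{bck}. The field $l$ is tangent to a shearfree congruence if and only if $\kappa\equiv\sigma\equiv0$. By (\ref{frame}), this holds if and only if
\begin{equation}\label{tw}
\cD_{AA'}o^B=\delta_A^B\,\eta_{A'},\qquad \cD=\nabla-S,
\end{equation}
for a complex 1-form $S$ and a spinor $\eta_{A'}$. These are unique:
\begin{equation}\label{S}
\begin{gathered}
S(D)=\eps+\rho,\quad S(\delta)=\beta+\tau,\quad S(\bar\delta)=\alpha,\quad S(\Delta)=\gamma,\\
\eta_{0'}=-\rho,\qquad \eta_{1'}=-\tau.
\end{gathered}
\end{equation}
Rescaling $o^A$ changes $S$ by a closed form, and rescaling $g$ with $o^A$ fixed leaves $S$ unchanged. So $F=\der S$ depends only on the congruence and the conformal class. Write
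$$F_{ab}=\varphi_{AB}\epsilon_{A'B'}+\epsilon_{AB}\chi_{A'B'}.$$

\begin{definition}
We call $F$ the \emph{curvature of the congruence}. It is \emph{selfdual} if it has the same duality as $\nen={\rm Span}(l,m)$, that is, if $\chi_{A'B'}\equiv0$.
\end{definition}

In terms of the tetrad, selfduality means
\begin{equation}\label{sd}
F(D,\bar\delta)=0,\qquad F(D,\Delta)+F(\delta,\bar\delta)=0,\qquad F(\delta,\Delta)=0.
\end{equation}
Since $[\cD_a,\cD_b]=[\nabla_a,\nabla_b]-F_{ab}$, the operators $\Box_{AB}$ and $\Box_{A'B'}$ of \cite[Section 4.9]{pr} become $\Box_{AB}-\varphi_{AB}$ and $\Box_{A'B'}-\chi_{A'B'}$ when $\nabla$ is replaced by $\cD$. Equation (\ref{tw}) gives $\cD^{A'}_{(B}o^{\phantom{A'}}_{C)}=0$, and hence $\Psi_{ABCD}o^D=\varphi_{(AB}o_{C)}$. For selfdual $F$ this reads
\begin{equation}\label{psiF}
\Psi_0=0,\quad \Psi_1=\tfrac13F(D,\delta),\quad \Psi_2=\tfrac23F(D,\Delta),\quad \Psi_3=F(\bar\delta,\Delta).
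\end{equation}

\subsection{Twisting congruences}
Let $\Sigma$ be a 3-manifold with a frame $(T,Z,\bar Z)$, where $T$ is real and
\begin{equation}\label{cr}
[\bar Z,Z]=-2iT+aZ-\bar a\bar Z,\qquad [Z,T]=ibZ+t\bar Z.
\end{equation}
Here $a,t$ are complex functions and $b$ is a real function. For the dual coframe $(\theta,\theta^1,\tb)$, the existence of such $a,b,t$ is equivalent to $\der\theta=-2i\theta^1\wedge\tb$. Every nondegenerate CR 3-manifold has such frames locally. On $\Sigma\times\bbR$, with $r$ the coordinate on $\bbR$, consider
\begin{equation}\label{metric}
g=2\theta\,\big(\der r+W\theta^1+\bar W\tb+H\theta\big)-2\theta^1\tb,
\end{equation}
where $W$ is a complex and $H$ a real function. Locally, every spacetime with a twisting shearfree congruence is conformal to one of this form, with $\Sigma$ the space of geodesics \cite{rt,nt}. We use the null tetrad
$$D=\partial_r,\qquad \Delta=T-H\partial_r,\qquad \delta=Z-W\partial_r.$$
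Its commutators are $[\Delta,D]=H_rD$, $[\delta,D]=W_rD$ and
\begin{align*}
[\delta,\Delta]&=(\Delta W-\delta H+ibW+t\bar W)D+ib\,\delta+t\,\bar\delta,\\
[\bar\delta,\delta]&=-2i\big(H+\im((\bar\delta-a)W)\big)D-2i\Delta+a\,\delta-\bar a\,\bar\delta.
\end{align*}
Comparing with (\ref{comm}) we find
\begin{equation}\label{spin}
\begin{gathered}
\kappa=\sigma=0,\quad \rho=i,\quad \eps=\tfrac i2,\quad \tau=-\bar\pi=\tfrac12W_r,\quad\lambda=\bar t,\\
\alpha=\tfrac12a+\tfrac14\bar W_r,\qquad \beta=-\tfrac12\bar a+\tfrac14W_r,\qquad \gamma=\tfrac12(H_r+\mu-ib),\\
\mu=iH+i\im((\bar\delta-a)W),\qquad \bar\nu=\delta H-\Delta W-ibW-t\bar W.
\end{gathered}
\end{equation}
In particular $\partial_r$ is always tangent to a twisting shearfree congruence. By (\ref{S}), we have $S=\frac{3i}2\der r+S_1\theta^1+S_2\tb+S_0\theta$ with
\begin{equation}\label{Sj}
\begin{gathered}
S_1=-\tfrac12\bar a+\tfrac34(W_r+2iW),\qquad S_2=\tfrac12a+\tfrac14(\bar W_r+6i\bar W),\\
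S_0=\tfrac12H_r+2iH+\tfrac i2\im((\bar\delta-a)W)-\tfrac i2b.
\end{gathered}
\end{equation}
The components of the curvature are
\begin{equation}\label{F}
\begin{gathered}
F(D,\delta)=\partial_rS_1,\qquad F(D,\bar\delta)=\partial_rS_2,\qquad F(D,\Delta)=\partial_rS_0,\\
F(\delta,\bar\delta)=(\delta-\bar a)S_2-(\bar\delta-a)S_1-2iS_0,\\
F(\delta,\Delta)=\delta S_0-(\Delta+ib)S_1-tS_2,\\
F(\bar\delta,\Delta)=\bar\delta S_0-(\Delta-ib)S_2-\bar tS_1.
\end{gathered}
\end{equation}

\section{Congruences with selfdual curvature}

\subsection{Eight of the Bach equations}
When $F=0$, equation (\ref{tw}) is locally the twistor equation, whose twisting solutions give the Fefferman metrics \cite{le}. The following theorem extends a known property of those metrics. It was suggested by the integrability conditions for charged twistor spinors in conformal supergravity; compare \cite{cm}.

\begin{theorem}\label{rad}
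If a shearfree congruence in a spacetime has selfdual curvature, then $B_{ab}=B(n,n)\,l_al_b$.
\end{theorem}

\begin{proof}
Since $\chi_{A'B'}=0$, we have $\cD_{C(A'}\cD^C_{B')}=\Box_{A'B'}$. We use the Ricci and Bianchi identities \cite[Sections 4.9, 4.10]{pr}
\begin{gather*}
\Box_{A'B'}o^C=\Phi_{A'B'E}{}^Co^E,\qquad \Box_{(A'B'}\eta_{C')}=\bar\Psi_{A'B'C'D'}\eta^{D'},\\
\nabla_E^{D'}\bar\Psi_{A'B'C'D'}=\nabla^C_{(A'}\Phi_{B'C')CE}.
\end{gather*}
The first of them and (\ref{tw}) give
\begin{equation}\label{i1}
\cD_{C(A'}\eta_{B')}=-\Phi_{CEA'B'}o^E.
\end{equation}
Apply $\cD^C_{C'}$ and symmetrize over $A'B'C'$. The left side becomes $-\Box_{(A'B'}\eta_{C')}$. On the right side the derivative of $o^E$ is proportional to $\epsilon^{CE}$, so it does not contribute. Therefore
\begin{equation}\label{i2}
o^E\nabla_E^{D'}\bar\Psi_{A'B'C'D'}=\bar\Psi_{A'B'C'D'}\eta^{D'}.
\end{equation}
Now apply $\cD_A^{C'}$ to (\ref{i2}). The term $\eta^{C'}\nabla_A^{D'}\bar\Psi_{A'B'C'D'}$ appears on both sides and cancels. By (\ref{i1}), what remains is
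$$o^E\nabla_A^{C'}\nabla_E^{D'}\bar\Psi_{A'B'C'D'}=\bar\Psi_{A'B'C'D'}\cD_A^{C'}\eta^{D'}=-o^E\Phi_{AE}{}^{C'D'}\bar\Psi_{A'B'C'D'}.$$
By (\ref{bach}) this says $B_{AEA'B'}o^E=0$. Since $B$ is real, also $B_{ABA'E'}\bar o^{E'}=0$. Hence $B_{ab}$ is a multiple of $l_al_b$.
\end{proof}

\subsection{Integration along the geodesics}

\begin{theorem}\label{normal}
The congruence $\partial_r$ of the metric (\ref{metric}) has selfdual curvature if and only if there are complex functions $w,h$ and a purely imaginary 1-form $s$ on $\Sigma$ such that
\begin{equation}\label{WH}
W=V+w\e^{6ir},\qquad H=U+h\e^{6ir}+\bar h\e^{-6ir},
\end{equation}
where
\begin{equation}\label{VU}
\begin{aligned}
V&=-\tfrac i3\big(2s(Z)+\bar a\big),\\
U&=-\tfrac{2i}3s(T)-\tfrac32|w|^2+\tfrac14b+\tfrac1{12}\re((\bar Z-a)\bar a),
\end{aligned}
\end{equation}
and, with $\omega=w\theta^1+h\theta$,
\begin{align}
(\bar Z-a-6i\bar V)w&=4ih,\label{e1}\\
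(Z-6iV)h&=(T-6iU+ib)w,\label{e2}\\
\der s&=36\,\omega\wedge\bar\omega.\label{e3}
\end{align}
\end{theorem}

From now on we abbreviate
\begin{gather*}
Q=w\e^{6ir},\qquad X=h\e^{6ir},\qquad N=\bar\delta_0X-\bar tQ,\\
\delta_0=Z-V\partial_r,\qquad\Delta_0=T-U\partial_r.
\end{gather*}
Equations (\ref{e1}) and (\ref{e2}) then read $(\bar\delta_0-a)Q=4iX$ and $\delta_0X=(\Delta_0+ib)Q$. Both sides of (\ref{e3}) are imaginary, so it is equivalent to
$$\der s(Z,\bar Z)=36|w|^2,\qquad \der s(Z,T)=36w\bar h.$$

\begin{proof}
We solve the three equations (\ref{sd}) in turn, using (\ref{Sj}) and (\ref{F}).

The first equation is $\partial_r(\bar W_r+6i\bar W)=0$. It holds if and only if $W=V+w\e^{6ir}$ for some functions $V,w$ on $\Sigma$. Assume this, define $h$ by (\ref{e1}), and put $U=H-X-\bar X$. For the moment the real function $U$ may depend on $r$. Since $\bar\delta=\bar\delta_0-\bar Q\partial_r$,
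\begin{equation}\label{dW}
(\bar\delta-a)Q=4iX-6i|w|^2.
\end{equation}
Hence
$$S_1=s_1+6iQ,\qquad S_2=-\bar s_1,\qquad S_0=s_0+\tfrac12U_r+6iX,$$
where
\begin{equation}\label{sj}
s_1=-\tfrac12\bar a+\tfrac{3i}2V,\qquad s_0=i\big(2U+\tfrac12\im((\bar Z-a)V)-3|w|^2-\tfrac12b\big).
\end{equation}

In the second equation the terms in $X$ cancel, and we get
$$F(D,\Delta)+F(\delta,\bar\delta)=\tfrac12U_{rr}+iU_r-2is_0-2\re((\bar Z-a)s_1)-36|w|^2.$$
The imaginary part is $U_r$. So the second equation holds if and only if $U$ is a function on $\Sigma$ and the imaginary 1-form $s=s_1\theta^1-\bar s_1\tb+s_0\theta$ satisfies $\der s(Z,\bar Z)=36|w|^2$. Here we used that for any imaginary 1-form $s$ with $s(Z)=s_1$,
\begin{align*}
\der s(Z,\bar Z)&=-2is(T)-2\re((\bar Z-a)s_1)\\
&=-2is(T)+\re((\bar Z-a)\bar a)+3\im((\bar Z-a)V).
\end{align*}
The same identity shows that, when $\der s(Z,\bar Z)=36|w|^2$, the relations $s(Z)=s_1$, $s(T)=s_0$ are equivalent to (\ref{VU}).

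Finally, $\delta X-\Delta Q=\delta_0X-\Delta_0Q+6i\bar XQ$, because the terms in $QX$ cancel. Thus
$$F(\delta,\Delta)=\big(\der s(Z,T)-36w\bar h\big)+6i\big(\delta_0X-(\Delta_0+ib)Q\big).$$
The first bracket is independent of $r$ and the second is proportional to $\e^{6ir}$. So the third equation is equivalent to (\ref{e2}) together with the remaining part of (\ref{e3}).
\end{proof}

\begin{remark}
Finite Fourier series in $r$ are familiar for algebraically special metrics, from the work of Lewandowski and Nurowski \cite{ln}; see also \cite{tc}. There $\partial_rS_1=0$, so the nonconstant mode of $W$ is $\e^{-2ir}$. We impose $\partial_rS_2=0$ instead, and obtain $\e^{6ir}$.
\end{remark}

\subsection{The Weyl tensor and the ninth Bach equation}
Define the following functions on $\Sigma$:
\begin{equation}\label{C}
\begin{aligned}
c&=U+\im((\bar Z-a)V)-6|w|^2,\\
\nu_0&=\bar ZU-(T-ib)\bar V-\bar tV-12i\bar wh,\\
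C&=(\bar Z+a)\nu_0-6i\bar QN-\big(T+2i(c-b)\big)\bar t.
\end{aligned}
\end{equation}

\begin{theorem}\label{last}
For the metrics of Theorem \ref{normal} we have $\Psi_0=0$,
\begin{equation}\label{psi}
\begin{gathered}
\Psi_1=-12Q,\qquad\Psi_2=-24X,\qquad\Psi_3=6iN,\\
\Psi_4=C+(\bar\delta_0+a)N-12i\bar tX,
\end{gathered}
\end{equation}
and $B(n,n)=(Z-\bar a)(Z-2\bar a)C-2itC$. In particular this last expression is real, and $g$ is Bach flat if and only if
\begin{equation}\label{e4}
(Z-\bar a)(Z-2\bar a)C=2itC.
\end{equation}
\end{theorem}

\begin{proof}
We have $S_1=s_1+6iQ$, $S_2=-\bar s_1$ and $S_0=s_0+6iX$. So (\ref{F}) and (\ref{e3}) give $F(D,\delta)=-36Q$, $F(D,\Delta)=-36X$ and
$$F(\bar\delta,\Delta)=\der s(\bar Z,T)+36\bar wh+6iN=6iN.$$
By (\ref{psiF}) this proves the formulae for $\Psi_1,\Psi_2,\Psi_3$. Using (\ref{dW}) and (\ref{e2}), the coefficients (\ref{spin}) become
\begin{equation}\label{spin2}
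\begin{gathered}
\tau=3iQ,\quad\pi=3i\bar Q,\quad\alpha=\tfrac12a-\tfrac{3i}2\bar Q,\quad\beta=-\tfrac12\bar a+\tfrac{3i}2Q,\\
\mu=ic+3i(X+\bar X),\quad\gamma=\tfrac i2(c-b)+\tfrac{9i}2X-\tfrac{3i}2\bar X,\quad\nu=\nu_0+N.
\end{gathered}
\end{equation}
Equation (\ref{np4}) gives $\Psi_4=(\bar\delta+a)\nu-(T+2i(c-b)+12iX)\bar t$, which is the stated formula.

We now evaluate formula (\ref{Bnn}) for $B(n,n)$. Every quantity in it is a polynomial in $\e^{\pm6ir}$. Write $[f]_j$ for the part of $f$ proportional to $\e^{6ijr}$. The Bach tensor is divergence free, and here $\nabla_ll=0$ and $\nabla_al^a=\eps+\bar\eps-\rho-\bar\rho=0$. By Theorem \ref{rad} it follows that $\partial_rB(n,n)=0$. So it is enough to compute $[B(n,n)]_0$.

The complex conjugate of (\ref{i2}) gives $K_j=\bar\tau\Psi_j-\bar\rho\Psi_{j+1}$ for the quantities $K_j$ of the Appendix. Thus
$$K_2=-6N+72i\bar QX,\qquad [K_3]_0=iC+18\bar QN.$$
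Recall that $\delta=\delta_0-Q\partial_r$ and $\Delta=\Delta_0-(X+\bar X)\partial_r$. By (\ref{Y}), the quantities $Y_j$ have no negative modes, and
\begin{gather*}
[Y_1]_0=36i\bar XQ,\qquad [Y_2]_0=72i|X|^2,\qquad [Y_3]_0=(Z-2\bar a)C+18\bar XN,\\
[Y_2]_1=6i(\delta_0-\bar a)N+24(\Delta_0+3ic)X-24\nu_0Q.
\end{gather*}
By (\ref{np02})--(\ref{np22}) and $\delta_0\bar X=\bar N+t\bar Q$, the component $\Phi_{02}$ has no negative modes, and
$$[\Phi_{02}]_0=-it,\qquad[\Phi_{12}]_{-1}=-i\bar N,\qquad[\Phi_{22}]_{-1}=-3i\Delta_0\bar X+3i\bar\nu_0\bar Q.$$
The eight terms of (\ref{Bnn}) therefore contribute as follows:
\begin{align*}
[(\delta+3\beta+\bar\alpha-\tau)Y_3]_0&=(Z-\bar a)(Z-2\bar a)C+18|N|^2\\
&\qquad+18t\bar QN+18\bar X(\delta_0-\bar a)N,\\
[-(\Delta+\gamma+\bar\gamma+3\mu)Y_2]_0&=-(T+3ic)[Y_2]_0+3i\bar X[Y_2]_1\\
&=-18\bar X(\delta_0-\bar a)N-72iX\Delta_0\bar X-72i\nu_0\bar XQ,\\
[2\nu Y_1]_0&=72i\nu_0\bar XQ,\\
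[-\bar\lambda K_3]_0&=-itC-18t\bar QN,\\
[\bar\nu K_2]_0&=72i\bar\nu_0\bar QX-6|N|^2,\\
[\Phi_{02}\Psi_4]_0&=-itC,\\
[-2\Phi_{12}\Psi_3]_0&=-12|N|^2,\\
[\Phi_{22}\Psi_2]_0&=72iX\Delta_0\bar X-72i\bar\nu_0\bar QX.
\end{align*}
All terms not containing $C$ cancel, and the sum is $(Z-\bar a)(Z-2\bar a)C-2itC$. The last assertion follows from Theorem \ref{rad}.
\end{proof}

\section{Counterexamples to Trautman's conjecture}\label{examples}

By Theorems \ref{normal} and \ref{last}, every solution of (\ref{e1})--(\ref{e3}) and (\ref{e4}) with $w\neq0$ is a counterexample to the conjecture. We give three constructions.

\subsection{A compact example}
\begin{proof}[Proof of Theorem \ref{compact}]
The given structure equations are (\ref{cr}) with $a=t=0$ and $b=-126$. For $Z=E_1+iE_2$ they read
$$[E_1,E_2]=-T,\qquad [E_2,T]=-126E_1,\qquad [T,E_1]=-126E_2,$$
so they do define $\mathfrak{su}(2)$. Take $w=1$, $h=0$ and $s=18i\theta$. Then (\ref{VU}) gives $V=0$ and $U=-21$, and (\ref{e1})--(\ref{e3}) hold. Moreover $\nu_0=N=C=0$, so $g$ is Bach flat. By (\ref{psi}), the only nonzero Weyl component is $\Psi_1=-12\e^{6ir}$.
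\end{proof}

\subsection{An algebraically general example}\label{ode}
A metric of type I can be obtained from ordinary differential equations. Let eight real functions of $x$ be defined, near $x=0$, by
\begin{equation}\label{odes}
\begin{aligned}
w'&=(a+6v)w-4p,&\qquad p'&=-6vp-6Uw,\\
a'&=a^2-8q+12U+18w^2,& v'&=av+2q-4U+6w^2,\\
q'&=-36wp,& U'&=\nu_0-12wp,\\
\nu_0'&=C-a\nu_0+36w(2vp+Uw),& C'&=2aC,
\end{aligned}
\end{equation}
with $w(0)=C(0)=1$ and the other six initial values zero. Let $P'=-aP$, $P(0)=1$ and $R'=P$. In coordinates $(x,y,u)$ put
$$T=\partial_u,\qquad Z=\partial_x+iP^{-1}(\partial_y-R\,\partial_u).$$
Then (\ref{cr}) holds with the given $a$ and with $b=t=0$. Set
$$h=ip,\qquad s(Z)=-\tfrac12(a+3v),\qquad s(T)=iq.$$
The first formula of (\ref{VU}) gives $V=iv$, and the second is the equation for $a'$. The equations for $w'$ and $p'$ are (\ref{e1}) and (\ref{e2}). Next,
$$\der s(Z,\bar Z)=(\partial_x-a)(a+3v)+2q=36w^2,\qquad \der s(Z,T)=iq'=36w\bar h,$$
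which is (\ref{e3}). We have $N=-6i(2vp+Uw)\e^{6ir}$, so the equations for $U'$ and $\nu_0'$ say that $\nu_0$ and $C$ are the functions in (\ref{C}). Finally, $C'=2aC$ implies (\ref{e4}). Hence the metric is Bach flat.

At $x=0$ the functions $v$, $p$, $U$ and $U'$ vanish, and so do $X$, $N$ and $\partial_xN$. There the quartic (\ref{quartic}) is $z(z^3-48\e^{6ir})$, which has four distinct roots. The Weyl components depend only on $x$ and $\e^{6ir}$, so we have proved the following.

\begin{proposition}
For small $|x|$, the metric defined by (\ref{odes}) is Bach flat, has a twisting shearfree congruence, and is of Petrov type {\rm I} at every point.
\end{proposition}

\subsection{Examples with a prescribed Weyl tensor}
We first check the integrability condition of (\ref{e3}).

\begin{lemma}\label{closed}
If (\ref{e1}) and (\ref{e2}) hold with $U$ real, then $\Omega=\omega\wedge\bar\omega$ is closed.
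\end{lemma}

\begin{proof}
We have $\Omega(Z,\bar Z)=|w|^2$, $\Omega(Z,T)=w\bar h$ and $\Omega(\bar Z,T)=-\bar wh$. By (\ref{cr}),
$$\der\Omega(Z,\bar Z,T)=T|w|^2-2\re\big((Z-\bar a)(\bar wh)\big).$$
The conjugate of (\ref{e1}) and equation (\ref{e2}) give
$$(Z-\bar a)(\bar wh)=-4i|h|^2+\bar w(T-6iU+ib)w,$$
whose real part is $\frac12T|w|^2$.
\end{proof}

We now treat the CR structure as one of the unknowns. On $\bbR^3$ with coordinates $(x,y,u)$ let
\begin{equation}\label{ansatz}
\begin{gathered}
T=\partial_u,\qquad E=\partial_y-x\partial_u,\qquad Z=\e^f\partial_x+i\e^{-f}E,\\
s=i(A_1\der y+A_2\der u),
\end{gathered}
\end{equation}
with real functions $f,A_1,A_2$. Then (\ref{cr}) holds with $a=-Zf$, $b=0$ and $t=-f_u$.

\begin{theorem}\label{ck}
Prescribe on the surface $x=0$, near the origin, arbitrary real analytic values of the real functions $\partial_x^jf$, $0\le j\le5$, and of the complex functions $w,h$. Then near the origin there is a real analytic solution of (\ref{e1})--(\ref{e3}) and (\ref{e4}), of the form (\ref{ansatz}), with these data. The corresponding metric (\ref{metric}), (\ref{WH}) is Bach flat.
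\end{theorem}

\begin{proof}
Put $\xi=(A_1,A_2,w,h)$, regarded as six real functions, and $\Theta=\der s-36\Omega$. By (\ref{VU}), the functions $V$ and $U$ contain no derivatives of $\xi$, and contain derivatives of $f$ of order at most one and two respectively. Hence (\ref{e1}), (\ref{e2}) and $\Theta(\partial_x,\,\cdot\,)=0$ together take the form
\begin{equation}\label{ev}
\partial_x\xi=G(x,\xi,\partial_y\xi,\partial_u\xi,j^2f),
\end{equation}
where $G$ is analytic and $j^2f$ is the 2-jet of $f$.

By (\ref{C}), the real part of (\ref{e4}) has order six in $f$ and order at most four in $\xi$. The sixth derivatives of $f$ enter only through $ZZ\bar Z\bar ZU$. They enter linearly, and since $U=-\frac1{12}\re(\bar Z\bar Zf)$ up to terms of lower order, the coefficient of $\partial_x^6f$ is $-\frac1{12}\e^{6f}$. So this equation can be solved for $\partial_x^6f$.

Apply $\partial_x^4$ to (\ref{ev}) and substitute for $\partial_x^6f$ on the right side. We get a system which expresses $\partial_x^6f$ and $\partial_x^5\xi$ analytically through $x$, the other derivatives of $f$ of order at most six, and the other derivatives of $\xi$ of order at most five. This system is in Cauchy-Kovalevskaya form.

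Complete the Cauchy data on $x=0$ by
\begin{equation}\label{data}
A_1=0,\qquad i\,\partial_yA_2=36\,\Omega(\partial_y,\partial_u),\qquad A_2|_{y=0}=0.
\end{equation}
Define $\partial_x^j\xi$ on $x=0$, for $1\le j\le4$, successively by (\ref{ev}) and its first three $x$-derivatives. This uses at most five $x$-derivatives of $f$, which are prescribed. The Cauchy-Kovalevskaya theorem now gives an analytic solution. For it, $\partial_x\xi-G$ is annihilated by $\partial_x^4$, and vanishes on $x=0$ with its first three $x$-derivatives. So (\ref{ev}) holds.

By Lemma \ref{closed} the form $\Theta$ is closed. As $\Theta(\partial_x,\,\cdot\,)=0$, it is a multiple of $\der y\wedge\der u$ with a coefficient independent of $x$. By (\ref{data}) this coefficient is zero, which proves (\ref{e3}). Theorem \ref{last} now applies, and shows that the imaginary part of (\ref{e4}) holds automatically.
\end{proof}

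\begin{proof}[Proof of Theorem \ref{main}]
Take the solution just constructed, with the data
$$\partial_x^jf=0\quad(0\le j\le5),\qquad w=z_1,\qquad h=z_2+z_3y+z_4y^2,$$
where $z_1,\dots,z_4$ are complex constants. Statements (i) and (ii) hold. We evaluate (\ref{psi}) at $x=y=u=r=0$.

The 5-jet of $f$ vanishes at the origin, and no higher derivative of $f$ enters, so we may calculate as if $f=0$. Then $a=t=0$, $\bar Z=Z-2iE$, and
$$V=\tfrac{2i}3(A_1-xA_2),\qquad U=\tfrac23A_2-\tfrac32|w|^2.$$
Equations (\ref{e1}) and (\ref{e2}) become
\begin{equation}\label{flat}
\partial_xw=iEw+6i\bar Vw+4ih,\qquad \bar Zh=-2iEh+Tw+6i(Vh-Uw).
\end{equation}
Since $A_1=A_2=0$ at the origin, we get there
\begin{equation}\label{tri1}
\Psi_1=-12z_1,\qquad\Psi_2=-24z_2,\qquad\Psi_3=12z_3-54|z_1|^2z_1.
\end{equation}

By (\ref{ev}) and (\ref{data}), the 1-jet of $\xi$ at the origin depends only on $z_1,z_2,z_3$. The same is true of the 2-jets of $A_1$ and $A_2$, by (\ref{data}) and because $\partial_xA_1$ and $\partial_xA_2$ are functions of $x,w,h$. It is also true of the 2-jet of $w$, by the first equation of (\ref{flat}) and because $w$ is constant on $x=0$. Hence the 2-jets of $U$ and $V$, and therefore the value of $C$, depend only on $z_1,z_2,z_3$.

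Modulo terms depending only on $z_1,z_2,z_3$, we thus have $\Psi_4=\bar Z\bar Zh$ at the origin. Using the second equation of (\ref{flat}) twice, this equals $-4E^2h$ modulo such terms. So
\begin{equation}\label{tri2}
\Psi_4=-8z_4+\Gamma(z_1,z_2,z_3)
\end{equation}
for some function $\Gamma$. Equations (\ref{tri1}) and (\ref{tri2}) can be solved successively for $z_1,z_2,z_3,z_4$, whatever the values $\psi_j$ of the $\Psi_j$. This proves (iii).

If the $\psi_j$ are chosen so that (\ref{quartic}) has four distinct roots, the metric is of type I in a neighbourhood of the origin.
\end{proof}

\section{Appendix}

We list the formulae of \cite{np} used above. The spin coefficients are defined by
\begin{equation}\label{frame}
\begin{aligned}
Do&=\eps o-\kappa\iota,&\delta o&=\beta o-\sigma\iota,&\bar\delta o&=\alpha o-\rho\iota,&\Delta o&=\gamma o-\tau\iota,\\
D\iota&=\pi o-\eps\iota,&\delta\iota&=\mu o-\beta\iota,&\bar\delta\iota&=\lambda o-\alpha\iota,&\Delta\iota&=\nu o-\gamma\iota.
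\end{aligned}
\end{equation}
The commutators are
\begin{equation}\label{comm}
\begin{aligned}
{}[\Delta,D]&=(\gamma+\bar\gamma)D+(\eps+\bar\eps)\Delta-(\bar\tau+\pi)\delta-(\tau+\bar\pi)\bar\delta,\\
[\delta,D]&=(\bar\alpha+\beta-\bar\pi)D+\kappa\Delta-(\bar\rho+\eps-\bar\eps)\delta-\sigma\bar\delta,\\
[\delta,\Delta]&=-\bar\nu D+(\tau-\bar\alpha-\beta)\Delta+(\mu-\gamma+\bar\gamma)\delta+\bar\lambda\bar\delta,\\
[\bar\delta,\delta]&=(\bar\mu-\mu)D+(\bar\rho-\rho)\Delta+(\alpha-\bar\beta)\delta-(\bar\alpha-\beta)\bar\delta.
\end{aligned}
\end{equation}
From here on $\kappa=\sigma=0$. We need four of the Newman-Penrose equations:
\begin{align}
\Psi_4&=\bar\delta\nu-\Delta\lambda-(\mu+\bar\mu+3\gamma-\bar\gamma)\lambda+(3\alpha+\bar\beta+\pi-\bar\tau)\nu,\label{np4}\\
\Phi_{02}&=\delta\tau-\bar\lambda\rho-(\tau+\beta-\bar\alpha)\tau,\label{np02}\\
\Phi_{12}&=\delta\gamma-\Delta\beta-(\tau-\bar\alpha-\beta)\gamma-\mu\tau+\eps\bar\nu+(\gamma-\bar\gamma-\mu)\beta-\alpha\bar\lambda,\label{np12}\\
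\Phi_{22}&=\delta\nu-\Delta\mu-\mu^2-\lambda\bar\lambda-(\gamma+\bar\gamma)\mu+\bar\nu\pi-(\tau-3\beta-\bar\alpha)\nu.\label{np22}
\end{align}

To write out $B(n,n)$, put $K_{ABCA'}=-\nabla^D_{A'}\Psi_{ABCD}$. Contract $j$ of its unprimed indices with $\iota$ and the others with $o$. Call the result $K_j$ if the primed index is contracted with $\bar o$, and $Y_j$ if it is contracted with $\bar\iota$. By (\ref{frame}),
\begin{equation}\label{Y}
\begin{aligned}
Y_j={}&\delta\Psi_{j+1}-\Delta\Psi_j+j\nu\Psi_{j-1}+\big((4-2j)\gamma-(j+1)\mu\big)\Psi_j\\
&+\big((2j-2)\beta-(4-j)\tau\big)\Psi_{j+1}.
\end{aligned}
\end{equation}
The derivative term in the first line of (\ref{bach}) contributes $(\nabla_mK)_{1111'}-(\nabla_nK)_{0111'}$ to $B(n,n)$. Expanding it with (\ref{frame}) gives
\begin{equation}\label{Bnn}
\begin{aligned}
B(n,n)={}&(\delta+3\beta+\bar\alpha-\tau)Y_3-(\Delta+\gamma+\bar\gamma+3\mu)Y_2+2\nu Y_1\\
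&-\bar\lambda K_3+\bar\nu K_2+\Phi_{02}\Psi_4-2\Phi_{12}\Psi_3+\Phi_{22}\Psi_2.
\end{aligned}
\end{equation}

\begin{thebibliography}{99}
\bibitem{bck} I. M. Benn, P. Charlton, J. Kress, Debye potentials for Maxwell and Dirac fields from a generalisation of the Killing-Yano equation, \emph{J. Math. Phys.} \textbf{38} (1997), 4504--4527; arXiv:gr-qc/9610037.
\bibitem{cm} D. Cassani, D. Martelli, Supersymmetry on curved spaces and superconformal anomalies, \emph{JHEP} \textbf{10} (2013), 025.
\bibitem{gs} J. N. Goldberg, R. K. Sachs, A theorem on Petrov types, \emph{Acta Phys. Polon. Suppl.} \textbf{22} (1962), 13--23.
\bibitem{ghn} A. R. Gover, C. D. Hill, P. Nurowski, Sharp version of the Goldberg-Sachs theorem, \emph{Ann. Mat. Pura Appl.} \textbf{190} (2011), 295--340; arXiv:0911.3364.
\bibitem{kt} W. Kundt, A. Thompson, Le tenseur de Weyl et une congruence associ\'ee de g\'eod\'esiques isotropes sans distorsion, \emph{C. R. Acad. Sci. Paris} \textbf{254} (1962), 4257--4259.
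\bibitem{le} J. Lewandowski, Twistor equation in a curved spacetime, \emph{Class. Quantum Grav.} \textbf{8} (1991), L11--L17.
\bibitem{ln} J. Lewandowski, P. Nurowski, Algebraically special twisting gravitational fields and CR structures, \emph{Class. Quantum Grav.} \textbf{7} (1990), 309--328.
\bibitem{np} E. T. Newman, R. Penrose, An approach to gravitational radiation by a method of spin coefficients, \emph{J. Math. Phys.} \textbf{3} (1962), 566--578; errata \textbf{4} (1963), 998.
\bibitem{npl} P. Nurowski, J. F. Pleba\'nski, Non-vacuum twisting type N metrics, \emph{Class. Quantum Grav.} \textbf{18} (2001), 341--351.
\bibitem{nt} P. Nurowski, A. Trautman, Robinson manifolds as the Lorentzian analogs of Hermite manifolds, \emph{Differential Geom. Appl.} \textbf{17} (2002), 175--195; arXiv:math/0201266.
\bibitem{pr} R. Penrose, W. Rindler, \emph{Spinors and space-time}, Vols. 1 and 2, Cambridge University Press, 1984 and 1986.
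\bibitem{rs} I. Robinson, A. Schild, Generalization of a theorem by Goldberg and Sachs, \emph{J. Math. Phys.} \textbf{4} (1963), 484--489.
\bibitem{rt} I. Robinson, A. Trautman, Cauchy-Riemann structures in optical geometry, in \emph{Proceedings of the Fourth Marcel Grossmann Meeting on General Relativity}, 1986, 317--324.
\bibitem{so} P. Sommers, Properties of shear-free congruences of null geodesics, \emph{Proc. Roy. Soc. London A} \textbf{349} (1976), 309--318.
\bibitem{tc} A. Taghavi-Chabert, Perturbations of Fefferman spaces over CR three-manifolds, arXiv:2303.07328.
\bibitem{at} A. Trautman, A conjectural form of the Goldberg-Sachs theorem; cited here as reported in \cite{ghn}.
\end{thebibliography}
\end{document}
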